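# Short computer-free proofs of the Reuleaux hierarchy theorem and the bound 0.834 for Lebesgue's covering problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeng proved that the covering values $\Lambda_M$ of Reuleaux polygons with at most $2M+1$ arcs converge to Lebesgue's universal covering constant $a_{\rm Leb}$ at rate $O(M^{-2})$. He also proved $a_{\rm Leb}\ge0.834$, using an interval certificate with more than six million records. We prove the first result in a page, with the explicit error bound $\pi^2/(2M^2)$. We prove the second by hand. A mixed-area identity and two completions of squares reduce it to evaluating one elementary function at two points.

## 1. Introduction

A *universal cover* is a compact convex planar set that contains a congruent copy of every planar set of diameter at most 1. Let $a_{\rm Leb}$ be the infimum of the areas of universal covers.

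Following Zeng [12], let $\mathcal A_M$ consist of the disc of diameter 1 and all Reuleaux polygons of width 1 with $3,5,\dots,2M+1$ arcs. Let $\Lambda_M$ be the infimum of the areas of compact convex sets containing a congruent copy of each member of $\mathcal A_M$. Clearly $\Lambda_M\le\Lambda_{M+1}\le a_{\rm Leb}$.

**Theorem 1.** For every $M\ge1$,
$$0\le a_{\rm Leb}-\Lambda_M\le\frac{\pi^2}{2M^2}.$$
In particular, $\Lambda_M\to a_{\rm Leb}$.

**Theorem 2.** Place a disc, a regular Reuleaux triangle and a regular Reuleaux pentagon, all of width 1, arbitrarily in the plane. Their convex hull has area greater than $0.83404$. Hence $a_{\rm Leb}\ge\Lambda_2>0.834$.

These contain all three main results of [12]: exactness, the quadratic rate, and the bound $0.834$ for the same three test bodies.

### Previous results

Theorem 1, with an unspecified constant, is due to Zeng [12]. His proof uses an affine Hobby–Rice purification theorem, zero counting in Chebyshev systems, a Green-kernel estimate and Steiner's formula.

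The lower bounds for $a_{\rm Leb}$ are as follows.

| Source | Bound | Method |
|---|---|---|
| Pál [9] | $\pi/8+\sqrt3/4\approx0.8257$ | disc and triangle |
| Elekes [3] | $\approx0.8271$ | disc and regular $3^j$-gons |
| Brass–Sharifi [2] | $0.832$ | five-dimensional computer search |
| Xie [11] | $0.833$ | computer certificate |
| Zeng [12] | $0.834$ | certificate with 6,747,165 records |
| Mishra [8] | $0.8344$ | certificate with 486,799,600 nodes |

Reuleaux polygons were proposed as test bodies, and explored numerically, by Gibbs [4].

### What is new

For Theorem 1 we keep Zeng's plan of approximating the test bodies and then enlarging the cover. The approximation is Blaschke's classical one [1], in the form given by Hynd [5, Proposition 3.1], who proves a first-order error bound. We derive it again and show that its error is of second order. No purification theorem, zero counting or compactness argument is needed.

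For Theorem 2 we remove the computer search. The numerical work consists of a few evaluations that can be checked on a pocket calculator. To my knowledge, all earlier proofs of a bound of $0.832$ or more were computer-assisted. The bound itself is not a record: Mishra's $0.8344$ is larger and is not reproved here. Mixed areas have also been used for three-body hulls in Moser's worm problem [6].

## 2. Standard facts

Write $u(\theta)=(\cos\theta,\sin\theta)$ and $x^+=\max(x,0)$, and let $B$ be the unit disc centred at the origin. Angles are real numbers, with $1^\circ=\pi/180$. Integrals are with respect to $d\theta$ and over the whole circle unless indicated otherwise.

The support function of a compact convex set $K$ is $h_K(\theta)=\max_{x\in K}x\cdot u(\theta)$. The support function of the convex hull of a union is the maximum of the individual support functions. We use three textbook facts [7, 10].

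1. A continuous $2\pi$-periodic function $h$ is a support function if and only if the distribution $h+h''$ is a nonnegative measure. We write $S_K=h_K+h_K''$. Note that $S_K=S_L$ on any open set where $h_K=h_L$.

2. We have $\operatorname{area}K=\frac12\int h_K\,dS_K$ and $\int h_K\,dS_L=\int h_L\,dS_K$. Hence
$$\operatorname{area}L-\operatorname{area}K=\tfrac12\int(h_L-h_K)\,d(S_K+S_L).\tag{1}$$

3. Every planar set of diameter at most 1 lies in a body of constant width 1.

If $K$ has constant width 1, then $h_K(\theta)+h_K(\theta+\pi)=1$. By fact 1, $dS_K=\rho\,d\theta$, where $0\le\rho\le1$ and $\rho(\theta+\pi)=1-\rho(\theta)$. As in [12], $K$ is a *Reuleaux polygon with $n$ arcs* if $\rho$ is almost everywhere the indicator of $n$ disjoint nondegenerate closed intervals of the circle.

## 3. Proof of Theorem 1

**Lemma 3.** Let $0<\beta-\alpha\le\pi$, and let $\rho:[\alpha,\beta]\to[0,1]$ be measurable. There is an interval $I\subset[\alpha,\beta]$, possibly empty, such that $\int_Ie^{it}dt=\int_\alpha^\beta\rho(t)e^{it}dt$.

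*Proof.* We may assume that $\rho$ is not zero almost everywhere. The right side is then $\lambda e^{i\varphi}$ with $\lambda>0$ and $\alpha<\varphi<\beta$. By symmetry, assume $\delta:=\varphi-\alpha\le\beta-\varphi$. On $[\alpha,\beta]$, the function $\sin(\varphi+\delta-t)$ is nonnegative up to $t=\varphi+\delta$ and nonpositive afterwards. Therefore
$$\lambda\sin\delta=\int_\alpha^\beta\rho(t)\sin(\varphi+\delta-t)\,dt\le\int_{\varphi-\delta}^{\varphi+\delta}\sin(\varphi+\delta-t)\,dt=2\sin^2\delta .$$
So $\lambda=2\sin s$ for some $s\in(0,\delta]$. Take $I=[\varphi-s,\varphi+s]$. ∎

Let $K$ have constant width 1 and density $\rho$. Cut $[0,\pi]$ into $M$ equal cells and apply Lemma 3 in each. Let $\chi$ be the indicator of the union of the resulting intervals, extended by $\chi(\theta+\pi)=1-\chi(\theta)$. Put
$$d(\theta)=\int_0^\theta\sin(\theta-t)\,\bigl(\chi(t)-\rho(t)\bigr)\,dt,$$
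so that $d+d''=\chi-\rho$.

The function $\chi-\rho$ changes sign under a shift by $\pi$, and it is orthogonal to $\cos t$ and $\sin t$ on every cell. So the lower limit $0$ may be replaced by any multiple of $\pi/M$. Choosing $\pi$ gives $d(\theta+\pi)=-d(\theta)$. Choosing the multiple nearest to $\theta$, and using $|\chi-\rho|\le1$, gives
$$|d(\theta)|\le\varepsilon:=1-\cos\frac{\pi}{2M}\le\frac{\pi^2}{8M^2}.$$
By fact 1, $h_K+d$ is the support function of a body $R$. This body has constant width 1 and density $\chi$, and $K\subset R+\varepsilon B$.

The set $\{\chi=1\}$ consists of at most $M$ intervals in $[0,\pi]$ and at most $M+1$ in $[\pi,2\pi]$. Its number of components on the circle equals the number of jumps of $\chi$ in a half-turn, which is odd. That number is not 1, because $\int\chi u=\int(h_R+h_R'')u=0$, whereas $u$ has nonzero integral over a semicircle. Thus $R\in\mathcal A_M$.

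Now let $U$ be a compact convex set containing a copy of every member of $\mathcal A_M$. Translate it so that $\frac12B\subset U$. Since $U$ contains a copy of $R$, a copy of $K$ lies in
$$U+\varepsilon B\subset U+2\varepsilon U=(1+2\varepsilon)U.$$
By fact 3, $(1+2\varepsilon)U$ is a universal cover. Hence
$$\Lambda_M\ge(1+2\varepsilon)^{-2}a_{\rm Leb}\ge(1-4\varepsilon)\,a_{\rm Leb}.$$
The unit square is a universal cover, so $a_{\rm Leb}\le1$. Therefore $a_{\rm Leb}-\Lambda_M\le4\varepsilon\le\pi^2/(2M^2)$. ∎

## 4. Proof of Theorem 2

We double all lengths and take the disc to be $B$. Let $T$ and $P$ be the Reuleaux triangle and pentagon, now of width 2. Put
$$H=\operatorname{conv}(B\cup T),\qquad U=\operatorname{conv}(H\cup P).$$
We must show that $\operatorname{area}U>3.33616$.

### 4.1. One Reuleaux polygon and the disc

For $n\in\{3,5\}$, let $k=k_n=\tan\frac{\pi}{2n}$. Define the even $C^1$ function $G_n$ by
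$$G_n(\theta)=\frac{\cos\theta}{\cos\frac{\pi}{2n}}-1\quad\Bigl(|\theta|\le\frac{\pi}{2n}\Bigr),\qquad G_n\Bigl(\theta+\frac\pi n\Bigr)=-G_n(\theta).$$
Consider a regular Reuleaux $n$-gon of width 2, with centre $c$ and a vertex in direction $\tau$ from $c$. Its support function is $1+g$, where
$$g(\theta)=G_n(\theta-\tau)+c\cdot u(\theta),\qquad g(\theta+\pi)=-g(\theta).$$

The normal directions of its arcs form its *arc set*
$$X=\bigcup_{i=0}^{n-1}\Bigl[\varphi_i,\varphi_i+\frac\pi n\Bigr],\qquad\varphi_i=\tau+\frac{\pi}{2n}+\frac{2\pi i}{n}.$$
We have $g+g''=1$ on $X$ and $g+g''=-1$ off $X$, so the measure $S$ of the body is $2\cdot\mathbf 1_X\,d\theta$. The sets $X$ and $X+\pi$ partition the circle up to endpoints, and $\int_Xu=0$.

Direct integration gives $\int_Xg=-E_n$, where $E_n=2nk_n-\pi$. Define $m=\int_Xg^+$, which measures how far the arcs protrude from the disc. Then
$$\int g^+=\tfrac12\int|g|=\int_X|g|=E_n+2m.\tag{2}$$
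As a function of $c$, the quantity $m$ is convex, nonnegative and zero at $c=0$. It is therefore nondecreasing along rays from the origin.

The right endpoints of the intervals of $X$ are the points $\varphi_i+\pi$. Cutting each interval in half gives $m=\sum_i m_i$, where
$$m_i=\int_0^{\pi/(2n)}\bigl[g^+(\varphi_i+x)+g^+(\varphi_i+\pi-x)\bigr]\,dx.$$
Put $y_i=c\cdot u(\varphi_i)$, and note that $\sum_i y_i^2=\frac n2|c|^2$.

**Lemma 4.** Suppose $|c|\le\frac1{16}$.

(a) If $n=3$, then $m_i\ge0.77\,y_i^2$ for each $i$.

(b) If $n=5$, then $m\ge4.35\,|c|^2-0.00031$.

*Proof.* Put $y_i'=c\cdot u'(\varphi_i)$. For $0\le x\le\frac{\pi}{2n}$, consider $g(\varphi_i+x)$ if $y_i\ge0$, and $g(\varphi_i+\pi-x)$ if $y_i<0$. In both cases this function equals
$$|y_i|-(k-y_i')\sin x+(1-|y_i|)(1-\cos x).$$
We integrate it over $0\le x\le|y_i|/k$, noting that $|y_i|/k<0.2<\frac{\pi}{2n}$. On this range $\sin x\le x$ and $\frac{15}{16}(1-\cos x)\ge0.465x^2$. Also $k-y_i'>0$. Thus
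$$m_i\ge\frac{k+y_i'}{2k^2}\,y_i^2+\frac{0.155}{k^3}\,|y_i|^3 .$$

For $n=3$, the first coefficient is at least $\frac32\bigl(\frac1{\sqrt3}-\frac1{16}\bigr)>0.77$. This proves (a).

For $n=5$, we have $\sum_i y_i^2y_i'=0$, because $\cos^2t\sin t$ contains only the frequencies 1 and 3. Also $1/(2k)>1.538$ and $0.155/k^3>4.5$. The AM–GM inequality gives $2|y|^3+0.03^3\ge0.09y^2$. Hence
$$m\ge(1.538+4.5\cdot0.045)\cdot\tfrac52|c|^2-5\cdot4.5\cdot\tfrac12(0.03)^3\ge4.35|c|^2-0.00031.\qquad∎$$

### 4.2. A first bound

Rotate the configuration so that the arc set of $T$ is
$$Z=[0^\circ,60^\circ]\cup[120^\circ,180^\circ]\cup[240^\circ,300^\circ].$$
Let $\tau$ be a vertex direction of $P$. By choosing another vertex and rotating everything through a multiple of $120^\circ$, we can change $\tau$ by any multiple of $24^\circ$. The reflection $\theta\mapsto60^\circ-\theta$ preserves $Z$ and replaces $\tau$ by $12^\circ-\tau$ modulo $24^\circ$. So we may assume
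$$|\tau|\le6^\circ.$$

Let $a$ and $b$ be the centres of $T$ and $P$. Then $h_T=1+f$ and $h_P=1+p$, where
$$f(\theta)=G_3(\theta+30^\circ)+a\cdot u(\theta),\qquad p(\theta)=G_5(\theta-\tau)+b\cdot u(\theta).$$
Let $Y$ be the arc set of $P$, and let $m_T$ and $m_P$ be the values of $m$ for the two bodies. From now on $m_0,m_1,m_2$ denote the three parts of $m_T$, with $\varphi_0=0$.

We have $h_H=1+f^+$. Put
$$q=h_U-h_H=(p-f^+)^+\ \ge\ p^+-f^+.$$
Apply (1) to the pair $B,H$ and then to the pair $H,U$. We have $S_H=S_T$ on $\{f>0\}$ and $S_U=S_P$ on $\{q>0\}$. Together with (2), this gives the exact formula
$$\operatorname{area}U=\pi+\tfrac12E_3+2m_T+\tfrac12\int q\,dS_H+\int_Yq.\tag{3}$$

The measure $S_H$ has density 1 on $\{f<0\}$ and density 2 on $Z\cap\{f>0\}$. Also $f$ has finitely many zeros, since piecewise it has the form $\pm(x\cdot u-1)$ with $x$ constant. Hence
$$dS_H\ge d\theta\quad\text{on }Z.\tag{4}$$
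In particular, $\int q\,dS_H\ge\int_Zp^+-m_T$.

We next compute $\int_Zp^+$. Since $|p|$ is $\pi$-periodic, (2) gives $\int_Z|p|=E_5+2m_P$. Since $\int_Zu=0$, it follows that
$$\tfrac12\int_Zp^+=\tfrac14\int_Z(|p|+p)=\tfrac14E_5+\tfrac12m_P+\sigma(\tau),\tag{5}$$
where $\sigma(\tau)=\frac14\int_ZG_5(\theta-\tau)\,d\theta$.

We have $\sigma(0)=0$, because $G_5$ is even and $-Z=Z+\pi$. Differentiating, and using the symmetries of $G_5$ and the identity $\cos18^\circ=(2\cos12^\circ-1)\cos6^\circ$, we get
$$2\sigma'(\tau)=G_5(\tau)-G_5(\tau+12^\circ)-G_5(\tau-12^\circ)=1-\frac{\cos\tau}{\cos6^\circ}.$$
Thus, for $|\tau|\le6^\circ$,
$$\sigma(\tau)=\frac12\Bigl(\tau-\frac{\sin\tau}{\cos6^\circ}\Bigr),\qquad|\sigma(\tau)|\le\sigma(-6^\circ)<0.0002.$$

Set
$$A_0=\pi+\tfrac12E_3+\tfrac14E_5=\frac\pi4+\sqrt3+\frac52\tan18^\circ=3.329748\ldots$$
Combining (3), (4) and (5) gives
$$\operatorname{area}U\ge A_0+\sigma(\tau)+\tfrac32m_T+\tfrac12m_P.\tag{6}$$
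Since $A_0+\sigma>3.3295$, this already proves $a_{\rm Leb}>0.8323$, which exceeds the Brass–Sharifi bound.

It also disposes of large translations. By Lemma 4 and monotonicity along rays,

- if $|a|\ge\frac1{16}$, then $\frac32m_T\ge\frac94\cdot\frac{0.77}{256}>0.0067$;
- if $|b|\ge\frac1{16}$, then $\frac12m_P\ge\frac12\bigl(\frac{4.35}{256}-0.00031\bigr)>0.0083$.

In either case $\operatorname{area}U>3.3362$. **So from now on we assume $|a|,|b|\le\frac1{16}$.**

### 4.3. One edge and one arc

We recover two contributions to (3) that were discarded in (6). The body $H$ has a straight edge with normal near $0$. A vertex of $P$ protrudes beyond this edge unless $P$ is moved to the left. But moving $P$ to the left makes its opposite arc protrude from the disc.

**The edge.** For $12^\circ\le|\theta|\le30^\circ$, the function $G_3(\theta+30^\circ)$ has the sign of $-\theta$ and absolute value greater than $0.09$. For $|\theta|\le12^\circ$, its derivative is less than $-0.35$. Since $|a|\le\frac1{16}$, the function $f$ has exactly one zero $\theta_0$ in $[-30^\circ,30^\circ]$. It changes from positive to negative there, and
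$$|\theta_0|<12^\circ,\qquad\ell:=-f'(\theta_0)>0.$$
So $S_H$ has an atom of mass $\ell$ at $\theta_0$.

Let $J$ be the closed interval with endpoints $0$ and $\theta_0$. Let $J^*=J$ if $\theta_0\ge0$, and $J^*=J+\pi$ otherwise. Then $J^*\subset Z$ and
$$m_0=\int_J|f|=\int_{J^*}f^+.$$

**The arc.** Let
$$I=[\tau+162^\circ,\tau+169^\circ]\subset Y\cap[150^\circ,180^\circ].$$

We claim that
$$\int_Jq\,dS_H+2\int_Iq\ \ge\ \ell\,p(\theta_0)+\int_Jp+\int_{J^*}p^++2\int_Ip-2m_0.\tag{7}$$
The atom contributes $\ell q(\theta_0)\ge\ell p(\theta_0)$. For the rest there are two cases.

- Suppose $\theta_0\ge0$. Then $S_H$ has density 2 in the interior of $J$, which contributes at least $2\int_J(p^+-f)\ge\int_Jp+\int_{J^*}p^+-2m_0$. On $I$ we have $f\le0$, so $q\ge p$ there.

- Suppose $\theta_0<0$. In the interior of $J$, the density of $S_H$ is 1 and $q=p^+$. This contributes $\int_Jp^+=\int_Jp+\int_{J^*}p^+$. Also $\int_Iq\ge\int_I(p-f^+)\ge\int_Ip-m_0$.

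This proves (7). On the remaining part of $Z$, (4) gives
$$\int_{Z\setminus(J\cup J^*)}q\,dS_H\ge\int_{Z\setminus J^*}p^+-m_1-m_2.\tag{8}$$

The Wronskian $W=fp'-f'p$ now eliminates $\theta_0$ and $\ell$. On $J$ we have $|\theta-\tau|<18^\circ$, so $p+p''=-1$. In the interior of $J$, $f+f''=\operatorname{sgn}\theta_0$, and $f$ has the sign of $\theta_0$. Hence
$$W'=f(p+p'')-p(f+f'')=-(\operatorname{sgn}\theta_0)\,(|f|+p)$$
there. Since $W(\theta_0)=\ell p(\theta_0)$, integration gives
$$W(0)=\ell\,p(\theta_0)+\int_Jp+m_0.\tag{9}$$

Insert (7), (8) and (9) into (3), and use (5). The result is
$$\operatorname{area}U\ge A_0+\sigma(\tau)+\tfrac12m_0+\tfrac32(m_1+m_2)+\tfrac12m_P+\tfrac12W(0)+\int_Ip.\tag{10}$$

### 4.4. Completing two squares

Put
$$w=(w_1,w_2)=\frac{u(\tau)}{\cos18^\circ}-u(0).$$
Then $(p(0),p'(0))=w+b$ and $(f(0),f'(0))=(a_1,\,a_2-1/\sqrt3)$. So
$$W(0)=\frac{w_1+b_1}{\sqrt3}+\det(a,w+b).$$

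**Eliminating $a$.** By Lemma 4(a) and $\sum_i y_i^2=\frac32|a|^2$,
$$\tfrac12m_0+\tfrac32(m_1+m_2)\ge0.77\bigl(\tfrac94|a|^2-y_0^2\bigr)\ge0.9625\,|a|^2.$$
Completing the square in $|a|$ gives
$$0.9625\,|a|^2-\tfrac12|a|\,|w+b|\ge-\frac{|w+b|^2}{15.4}\ge-0.065\,|w+b|^2.$$

**Eliminating $b$.** By Lemma 4(b), $\frac12m_P\ge2.175|b|^2-0.000155$. For $0\le x\le7^\circ$ we have $G_5(162^\circ+x)=1-\cos x-k_5\sin x$. Therefore
$$\int_Ip=2\sin(3.5^\circ)\;b\cdot u(\tau+165.5^\circ)-\gamma,$$
where
$$\gamma=(1-\cos7^\circ)\tan18^\circ+\sin7^\circ-\frac{7\pi}{180}=0.002118\ldots<0.00212.$$

Collect the terms linear in $b$ into the vector
$$v=\frac{u(0)}{2\sqrt3}-0.13\,w+2\sin(3.5^\circ)\,u(\tau+165.5^\circ).$$
Then (10) yields
$$\operatorname{area}U-A_0\ge\sigma(\tau)+\frac{w_1}{2\sqrt3}-0.065|w|^2-0.002275+v\cdot b+2.11|b|^2.$$
Completing the square in $b$ gives $\operatorname{area}U\ge A_0+\Phi(\tau)$, where
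$$\Phi(\tau)=\sigma(\tau)+\frac{w_1}{2\sqrt3}-0.065|w|^2-\frac{|v|^2}{8.44}-0.002275.$$

**Eliminating $\tau$.** The function $\Phi$ is concave on $[-6^\circ,6^\circ]$. Indeed, the second derivatives of its first four terms are at most $0.06$, $-0.30$, $0$ and $0.03$, respectively. For the last of these, note that $v$ is a fixed vector of length less than $0.42$ plus a vector of length less than $0.26$ that rotates with $\tau$. Hence $\bigl|(|v|^2)''\bigr|\le2\cdot0.42\cdot0.26$.

So $\Phi$ attains its minimum at an endpoint. The values there, rounded to six decimals, are as follows.

| | $\tau=-6^\circ$ | $\tau=6^\circ$ |
|---|---|---|
| $w$ | $(0.045702,\,-0.109908)$ | $(0.045702,\,0.109908)$ |
| $v$ | $(0.168369,\,0.057047)$ | $(0.161978,\,0.003759)$ |
| $\sigma$ | $0.000192$ | $-0.000192$ |
| $w_1/(2\sqrt3)$ | $0.013193$ | $0.013193$ |
| $0.065\,\lvert w\rvert^2$ | $0.000921$ | $0.000921$ |
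| $\lvert v\rvert^2/8.44$ | $0.003744$ | $0.003110$ |
| $\Phi$ | $0.006445$ | $0.006695$ |

Thus $\Phi>0.00644$ on the whole interval, and
$$\operatorname{area}U>3.32974+0.00644=3.33618>4\cdot0.83404.$$

Return to width 1. The three bodies belong to $\mathcal A_2$, and a convex set containing copies of them contains the convex hull of those copies. Hence $a_{\rm Leb}\ge\Lambda_2\ge0.83404$. ∎
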